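\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\sect}[1]{\begin{center}{\large\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf ON THE EXACT ZERO-RATE ERROR EXPONENT\\
FOR BSC AND OTHER CHANNELS WITH NOISY FEEDBACK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
A nonexponential number of messages is sent over a binary symmetric
channel, and the outputs return to the transmitter, uncoded, through a
second binary symmetric channel. We find the best decoding error
exponent for all values of the two crossover probabilities. It is the
smaller of two explicit quantities. One of them is the best exponent for
three messages, and the other is an analogue of the Plotkin bound. The
same result is proved for every finite symmetric binary-input channel with
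symmetric feedback, and for the amplitude-limited Gaussian channel. For a
general non-degenerate discrete memoryless channel the exact exponent is
found when the feedback is sufficiently noisy.
\end{quotation}

\sect{\S\,1. Introduction and main results}

One of $M$ messages is to be sent in $n$ uses of a memoryless channel.
On input $x$ the receiver gets a letter $y$ and the transmitter gets a
letter $z$, where the pair $(y,z)$ has distribution $W_x$. The main case
is passive noisy feedback,
\begin{equation}\label{passive}
W_x(y,z)=V_x(y)K(z|y),
\end{equation}
with forward channel $V$ and feedback channel $K$. A code consists of
coding functions $x_i=f_i(m,z_1,\ldots,z_{i-1})$, where $m$ is the
message, and a decoder that sees $y_1,\ldots,y_n$. Let $\Pe(M,n)$ be the
infimum over all codes of the largest conditional error probability
$P(e|m)$, and put
$$
F_M=\limsup_{n\to\infty}\frac1n\ln\frac1{\Pe(M,n)}.
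$$
We say that the {\it zero-rate exponent} equals $F$ if
$-n^{-1}\ln\Pe(M_n,n)\to F$ whenever $M_n\to\infty$ and $\ln M_n=o(n)$.

Let first $V$ be BSC$(p)$ and $K$ be BSC$(p_1)$, with $q=1-p$ and
$q_1=1-p_1$. Denote the zero-rate exponent by $F(p,p_1)$. Its values
without feedback and with noiseless feedback have been known since the
1960s \cite{SGB,Ber}:
$$
F(p,1/2)=E(p)=\frac14\ln\frac1{4pq},\qquad
F(p,0)=-\ln\left(p^{1/3}q^{2/3}+p^{2/3}q^{1/3}\right).
$$

The study of the intermediate case was begun by Burnashev and Yamamoto
\cite{BY3,BY08}. In their method the transmitter, at one switching moment,
guesses which two messages the receiver considers most probable, and then
separates those two. They proved that $F(p,p_1)>E(p)$ for $p_1$ below a
threshold $p_0(p)$, which never exceeds $0.067$. The gain over $E(p)$ is
at most $14.3\%$. Positive rates were treated in \cite{BY10}. It was
stated without proof in \cite[\S 1]{BY08} that many switching moments
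recover $F(p,0)$ as $p_1\to0$, and in \cite[Remark 2]{BY12} that the
threshold can be removed.

For the Gaussian channel with a block energy constraint, similar methods
with longer lists gave gains of $23.6\%$ \cite{BY12} and $33.3\%$
\cite{BY14}. Xiang and Kim \cite{XK} showed that for fixed $M$ the
noiseless-feedback exponent is approached as the feedback noise vanishes.
(An expected energy constraint leads to a different problem \cite{KLW}.)
The results of \cite{BY3}--\cite{XK} are lower bounds on the exponent. To
our knowledge, for $0<p_1<1/2$ no upper bound on $F(p,p_1)$ better than
$F(p,0)$ has been published, and no value of $F(p,p_1)$ has been found.

The aim of this paper is to find $F(p,p_1)$ exactly. Put $r=pq_1+qp_1$ and
$$
h(s)=\sqrt{(1-r)(q_1/s+p_1s)}+\sqrt{r(p_1/s+q_1s)},\qquad s>0,
$$
\begin{equation}\label{Gbsc}
G_3=\frac13\ln\frac1{pq}-\frac13\ln\min_{s>0}\left[h^2(s)(s+1/s)\right],
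\qquad
G_\infty=\frac14\ln\frac1{pq}-\ln\min_{s>0}h(s).
\end{equation}

{T h e o r e m \,1}. {\it For all $0<p<1/2$ and $0\le p_1\le1/2$,
$$
F(p,p_1)=\min\{G_3,G_\infty\}.
$$
For three and four messages, $F_3=F_4=G_3$.}

\medskip

{C o r o l l a r y \,1}. {\it The function $F(p,p_1)$ is continuous in
$p_1\in[0,1/2]$, and $E(p)<F(p,p_1)<F(p,0)$ for $0<p_1<1/2$. It equals
$G_3$ for $p_1$ near $0$, and it equals $G_\infty<G_3$ for $p_1$ near
$1/2$.}

\medskip

So with good feedback any nonexponential number of messages can be sent as
reliably as three, as Berlekamp \cite{Ber} found for noiseless feedback.
With poor feedback this is no longer so.

\medskip

{E x a m p l e}. If $p=(1-\varepsilon)/2$ and $\varepsilon\to0$, then
$E(p)\sim\varepsilon^2/4$ and
\begin{equation}\label{vn}
F(p,p_1)\sim\varepsilon^2\min\left\{\frac4{9+12p_1q_1},\
\frac1{2+8p_1q_1}\right\}.
\end{equation}
The two branches meet at $p_1\approx0.053$. At $p_1\approx0.067$, where
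the gain obtained in \cite{BY08} disappears, the true gain is $60\%$.

\medskip

Theorem 1 is a case of a general formula. Call a channel with inputs
$\{0,1\}$ {\it symmetric} if there are involutions of the $y$-alphabet and
of the $z$-alphabet which together take $W_0$ to $W_1$. For a distribution
$Q$ of $(y,z)$ denote its marginals by $Q^Y,Q^Z$. Call a pair $(Q_0,Q_1)$
{\it matched} if $Q_0^Y=Q_1^Y$. With $D$ the Kullback--Leibler divergence,
write
$$
D_x=D(Q_x\|W_x),\qquad d_x=D(Q_x^Z\|W_x^Z)\le D_x .
$$
Taking minima over matched pairs, define
\begin{equation}\label{G}
\begin{gathered}
G_2=\min\frac{D_0+D_1}2,\qquad G_3=\min\frac{D_0+D_1+d_0}3,\\
G_\infty=\min\frac{D_0+D_1+d_0+d_1}4 .
\end{gathered}
\end{equation}
For the BSC these definitions agree with \eqref{Gbsc} (see \S 5).

\medskip

{T h e o r e m \,2}. {\it Let a symmetric binary-input channel have finite
alphabets, and let the supports of $W_0^Y$ and $W_1^Y$ intersect. Then its
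zero-rate exponent equals $\min\{G_3,G_\infty\}$. If moreover
\begin{equation}\label{super}
3G_3\le G_2+2G_\infty,
\end{equation}
then $F_3=F_4=G_3$.}

\medskip

Next consider the Gaussian channel of \cite{BY14}: $y_i=x_i+\xi_i$ and
$z_i=y_i+\sigma\eta_i$, where $\sigma>0$ and all $\xi_i,\eta_i$ are
independent ${\cal N}(0,1)$ random variables.

\medskip

{T h e o r e m \,3}. {\it Under the constraint $x_i^2\le A$,
$i=1,\ldots,n$, the zero-rate exponent equals
\begin{equation}\label{gauss}
A(1+\sigma^2)\min\left\{\frac4{9+12\sigma^2},\ \frac1{2+4\sigma^2}\right\},
\end{equation}
and $F_3=F_4=4A(1+\sigma^2)/(9+12\sigma^2)$.}

\medskip

The value \eqref{gauss} is also achievable under the weaker constraint
$\sum x_i^2\le nA$ of \cite{BY14}. For every $\sigma$ it exceeds both the
bound $A(1-\sigma^2)/3$ given there and the no-feedback exponent $A/4$.

Finally, let $V$ be a discrete memoryless channel with finite alphabets
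and all $V_x(y)>0$. Put $B(x,x')=-\ln\sum_y\sqrt{V_x(y)V_{x'}(y)}$. For
this and other matrices we write $B(x,P)=\sum_{x'}B(x,x')P(x')$ and
$B(P,P)=\sum_xP(x)B(x,P)$. Without feedback the zero-rate exponent is
$E(V)=\max_PB(P,P)$, the maximum being over input distributions
\cite{SGB}. Call $V$ {\it non-degenerate} if the maximizer $P^0$ is unique
and $B(x,P^0)<E(V)$ for all $x$ outside its support ${\cal S}$. For
example, this holds for every binary-input channel with $V_0\ne V_1$.
Below $\E_x$ denotes expectation under $W_x$.

\medskip

{T h e o r e m \,4}. {\it For every non-degenerate $V$ there is
$\varepsilon>0$ with the following property. If a finite feedback channel
satisfies
\begin{equation}\label{weak}
K(z|y)\le e^{\varepsilon}K(z|y')\quad\mbox{for all }y,y',z,
\end{equation}
then the zero-rate exponent of the channel \eqref{passive} equals
$G=\max_P\sup_\varphi G(P,\varphi)$, where
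$$
G(P,\varphi)=-\sum_xP(x)\ln\E_x\prod_{x'}
\left(\E_x\big[e^{\varphi_{xx'}(Y)}\big|Z\big]\right)^{P(x')}
$$
and the supremum is over families of real functions with
$\varphi_{x'x}=-\varphi_{xx'}$.}

\medskip

{C o r o l l a r y \,2}. {\it Let $V$ be non-degenerate and let $K$ be any
finite channel for which the distributions $W_x^Z$, $x\in{\cal S}$, are not
all equal. Then an exponent larger than $E(V)$ is achievable at zero rate.}

\medskip

{\it Remark} 1. We do not determine the exponent at positive rates, nor
that of a general discrete channel when \eqref{weak} fails.

The transmission method is described in \S 2 and analyzed in \S 3. In \S 4
we bound the error probability of an arbitrary code from below and prove
Theorem 2. Theorems 1 and 3 are proved in \S 5, and Theorem 4 in \S 6.

\sect{\S\,2. Transmission/decoding method}

Unlike the methods of \cite{BY3}--\cite{BY14}, ours does not try to find
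out which messages the receiver considers probable. The idea, for binary
inputs, is as follows. Suppose the receiver is going to confuse the true
message with some rival, and consider a block on which each of them repeats
one letter. If the two letters are equal, the confusion needs no unusual
noise on this block. If they differ, it does, and part of that noise shows
in the feedback. Hence, in the situations that lead to errors,
{\it typical} feedback suggests that the rival is sending the same letter.
The transmitter should then invert its letter. It can do so without knowing
who the rival is.

We describe the method for any finite input alphabet. It is specified by
the following data.

1) For each length $\ell$ and each input letter $x$, a partition of the set
of feedback blocks of length $\ell$ into {\it cells} $T$. The number of
cells is bounded by a polynomial in $\ell$.

2) For each such cell, a distribution $\nu(\cdot|x,T)$ on the input
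alphabet.

3) A number $\lambda\ge0$ and a distribution of a random word
$c=(c_1,\ldots,c_M)$ of input letters. This item is needed only for
$M=3,4$. Elsewhere $\lambda=0$ and $c$ plays no role.

Fix $M$ and large integers $N,L$. For each $x,T$ choose letters
$a_1(x,T),\ldots,a_L(x,T)$ among which every letter $a$ has frequency
within $1/L$ of $\nu(a|x,T)$.

An {\it instruction} $\omega$ is either a pair $(m,\theta)$ with $m\le M$,
$\theta\le L$, or a word $c$. Give each pair the weight
$\pi(\omega)=1/[(M+\lambda)L]$, and give each word its probability times
$\lambda/(M+\lambda)$. The weights sum to one. Instructions of weight zero
are dropped. For a string $w=(\omega_1,\ldots,\omega_k)$ put
$\pi(w)=\prod_i\pi(\omega_i)$.

{\bf Transmission}. Time is divided into phases $k=0,\ldots,N-1$. Phase $k$
contains one block for each string $w$ of $k$ instructions, of length
$$
\ell_w=\lfloor n\pi(w)/N\rfloor .
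$$
The number of blocks does not depend on $n$, and the $O(1)$ remaining
instants are ignored. On block $w$ the transmitter repeats one letter
$x_w$ and notes the cell $T_w$ that contains the feedback. In phase $0$
the letter is fixed and is the same for all messages. If the message is
$m$, the later letters are
\begin{equation}\label{rule}
x_{w\omega}=\begin{cases}
a_\theta(x_w,T_w),&\omega=(m,\theta),\\
x_w,&\omega=(j,\theta),\ j\ne m,\\
c_m,&\omega=c.
\end{cases}
\end{equation}
Every string has its own block, so the code is deterministic. It has $N-1$
switching moments.

{\bf Decoding}. Let $P_m$ be the distribution of the received sequence
under message $m$. The receiver decodes by maximum likelihood among
$P_1,\ldots,P_M$.

\sect{\S\,3. Error probability of the method}

For finite measures put $\rho(\mu,\mu')=\int\sqrt{d\mu\,d\mu'}$. This
quantity is multiplicative on product measures and subadditive in each
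argument. By the Cauchy--Schwarz inequality, for every bounded $\Phi$,
\begin{equation}\label{CS}
\rho^2(\mu,\mu')\le\int e^{\Phi}d\mu\int e^{-\Phi}d\mu' .
\end{equation}
Maximum likelihood decoding gives $P(e|m)\le\sum_{j\ne m}\rho(P_m,P_j)$.

Let $\PP_x$ refer to $\ell$ repetitions of the letter $x$, and put
$$
\mu_{x,T}(\cdot)=\PP_x\{(y_1,\ldots,y_\ell)\in\cdot\,,\
(z_1,\ldots,z_\ell)\in T\}.
$$
Let $\psi(x,x')$ be a symmetric function such that
$\bar\psi=\E\,\psi(c_m,c_j)$ is the same for all $m\ne j$. Denote
$$
\Delta(x,T;x')=\psi(x,x')-\sum_a\nu(a|x,T)\psi(a,x').
$$
The next lemma is a drift argument in which $\psi$ is the potential.

\medskip

L e m m a \,1. {\it Let $E>0$. Suppose that for all $\ell,x,T,x',T'$
\begin{equation}\label{drift}
\begin{gathered}
\rho(\mu_{x,T},\mu_{x',T'})\le e^{1-\ell(E+S)},\quad\mbox{where}\\
S=\Delta(x,T;x')+\Delta(x',T';x)+\lambda[\psi(x,x')-\bar\psi].
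\end{gathered}
\end{equation}
Then $\Pe(M,n)\le e^{-nE+o(n)}$. If $\lambda=0$, the same holds for every
sequence $M=M_n=e^{o(n)}$.}

P r o o f. Fix $m\ne j$. Call a family of cells $\{T_w\}$ a
{\it history} of $m$ if each $T_w$ belongs to the partition for $\ell_w$
and $x_w$, with $x_w$ determined by \eqref{rule}. The channel is
memoryless, so
$$
P_m=\sum_{\{T_w\}}\ \bigotimes_w\mu_{x_w,T_w}.
$$
The number of histories is polynomial in $n$. Fix a history $\{T_w\}$ of
$m$ and a history $\{T'_w\}$ of $j$, with letters $x_w$ and $x'_w$. Let
$S_w$ be the value of $S$ on block $w$, and let $\psi_w=\psi(x_w,x'_w)$.
Rule \eqref{rule} defines $\psi_w$ for strings of length $N$ as well.

An instruction $(m,\theta)$ can change only $x_w$, an instruction
$(j,\theta)$ can change only $x'_w$, and a word $c$ replaces them by
$c_m,c_j$. Other instructions change nothing. Therefore
$$
\Big|(M+\lambda)\Big[\psi_w-\sum_\omega\pi(\omega)\psi_{w\omega}\Big]
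-S_w\Big|\le\frac CL,
$$
where $C$ depends only on $\psi$ and the alphabet size. Multiply by
$\pi(w)$ and sum over all strings of length less than $N$. The sum
telescopes, and we get
$$
\frac1N\sum_w\pi(w)S_w\ge-\delta,\qquad
\delta=\frac{(M+\lambda)(\max\psi-\min\psi)}N+\frac CL .
$$
Hence $\sum_w\ell_w(E+S_w)\ge n(E-\delta)-O(1)$ for {\it every} pair of
histories. Using \eqref{drift} and summing over these pairs, we obtain
\begin{equation}\label{pair}
\rho(P_m,P_j)\le\exp\{-n(E-\delta)+O(\ln n)\}.
\end{equation}
Since $\delta\to0$ as $N,L\to\infty$, the first claim follows.

If $\lambda=0$, condition \eqref{drift} does not involve $M$, and we use
concatenation \cite{For}. Fix $M\ge3$ and $0<E'<E$. By \eqref{pair} there
is an inner code of some length $n_0$ with
$\rho(P_m,P_j)\le e^{-n_0E'}$ for all $m\ne j$. By the Gilbert--Varshamov
bound there are $M$-ary outer codes of length $k=\lfloor n/n_0\rfloor$ and
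distance at least $(1-2/M)k$ whose size is exponential in $k$. Take $M_n$
words of such a code and send each symbol by a separate use of the inner
code. The error probability is at most $M_n\exp\{-(1-2/M)kn_0E'\}$. It
remains to let $M\to\infty$ and $E'\to E$. \qquad $\Box$

\medskip

Now let the input be binary; the alphabets of $y$ and $z$ may be infinite.
For a bounded function $\varphi(y)$ and $k\in\{0,1\}$ put
$$
\Lambda_x^k(\varphi)=-(1+k)\ln\E_x\left\{
\left(\E_x\big[e^{\varphi(Y)}\big|Z\big]\right)^{1/(1+k)}\right\}.
$$

L e m m a \,2. {\it Let $0\le E_0\le E_1$ and $E_1>0$. Suppose that for
each $k,l\in\{0,1\}$ there is a bounded function $\varphi_{kl}$ with
\begin{equation}\label{four}
\Lambda_0^k(\varphi_{kl})+\Lambda_1^l(-\varphi_{kl})\ge2E_1+(k+l)E_0 .
\end{equation}
Let $\PP\{c_m\ne c_j\}=\gamma$ for all $m\ne j$. Then the cells, $\nu$ and
$\psi$ can be chosen so that \eqref{drift} holds with
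$\lambda=1-E_0/E_1$ and $E=\gamma E_1+(1-\gamma)E_0$.}

P r o o f. For $x=0$, put two feedback blocks in the same cell if each of
the four sums
$$
\sum_{i=1}^\ell\ln\E_0\big[e^{\varphi_{kl}(Y)}\big|Z=z_i\big]
$$
has the same integer part for both. For $x=1$ do the same with $\E_1$ and
$-\varphi_{kl}$. There are $O(\ell^4)$ cells, and cells of probability zero
may be disregarded. For a letter $x$ and a cell $T$ define
$$
I=\frac1\ell\ln\frac1{\PP_x(T)},\qquad g=\frac12(E_0-I)_+ ,
$$
and define $I',g'$ in the same way for $x',T'$. Let $\nu(\cdot|x,T)$ invert
$x$ with probability $g/E_1$. Thus the more probable the observed cell, the
more often the letter is inverted. Take $\psi(x,x')=E_1$ for $x\ne x'$ and
$\psi(x,x)=0$. Then $\Delta(x,T;x')$ equals $g$ if $x\ne x'$ and $-g$ if
$x=x'$, so that
$$
E+S=\begin{cases}E_0-g-g',&x=x',\\ E_1+g+g',&x\ne x'.\end{cases}
$$

{\bf 1. Case $x=x'$}. Inequality \eqref{CS} with $\Phi=0$ gives
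$\rho\le e^{-\ell(I+I')/2}$. Since $I\ge E_0-2g$ and $I'\ge E_0-2g'$, we get
\eqref{drift}.

{\bf 2. Case $x=0$, $x'=1$}. Let $k=1$ if $I<E_0$ and $k=0$ otherwise.
Define $l$ from $I'$ in the same way. Put $\varphi=\varphi_{kl}$,
$\Phi=\sum_i\varphi(y_i)$ and $U=\prod_i\E_0[e^{\varphi(Y)}|Z=z_i]$. We
claim that
\begin{equation}\label{cell}
\int e^\Phi d\mu_{0,T}=\E_0[U;T]\le
\exp\left\{1-\ell\left[\Lambda_0^k(\varphi)-kI\right]\right\}.
\end{equation}
For $k=0$ this follows from $\E_0U=e^{-\ell\Lambda_0^0(\varphi)}$. For
$k=1$, note that $u\le U\le eu$ on $T$ for some $u>0$. Hence
$$
\PP_0(T)\,\E_0[U;T]\le eu\,\PP_0(T)^2\le e\big(\E_0\sqrt U\big)^2
=e^{1-\ell\Lambda_0^1(\varphi)},
$$
which is \eqref{cell}. The same bound holds for
$\int e^{-\Phi}d\mu_{1,T'}$, with $\Lambda_1^l(-\varphi)-lI'$ in the
brackets. Now \eqref{CS} and \eqref{four} give
$$
\ln\rho^2\le2-\ell\left[2E_1+k(E_0-I)+l(E_0-I')\right]
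=2-2\ell(E_1+g+g'),
$$
which is \eqref{drift}. \qquad $\Box$

\sect{\S\,4. Error probability of an arbitrary code. Proof of Theorem 2}

We run the encoders of all messages together on one probability space. Each
message gets its own feedback sequence, and each {\it pair} of messages
gets its own received sequence.

\medskip

L e m m a \,3. {\it Fix a code with $M$ messages. Let the sequences
$\{z_i^m\}$ and $\{y_i^{mj}\}=\{y_i^{jm}\}$, $m\ne j$, be adapted to a
filtration $\{{\cal F}_i\}$, and put
$x_i^m=f_i(m,z_1^m,\ldots,z_{i-1}^m)$. Suppose that, given
${\cal F}_{i-1}$, the pair $(y_i^{mj},z_i^m)$ has a distribution
$Q_i^{mj}\ll W_{x_i^m}$, under which $\ln(dQ_i^{mj}/dW_{x_i^m})$ has
variance at most $v$, where $v>0$. Put
$$
\Gamma_{mj}=\sum_{i=1}^nD(Q_i^{mj}\|W_{x_i^m}).
$$
Suppose that almost surely some pair $m\ne j$, which may be random, has
$\max\{\Gamma_{mj},\Gamma_{jm}\}\le\Gamma$. Then}
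$$
\max_mP(e|m)\ge\frac1{2M^2}\exp\left\{-\Gamma-M\sqrt{2nv}\right\}.
$$

P r o o f. Let
$L_{mj}=\sum_i\ln(dQ_i^{mj}/dW_{x_i^m})(y_i^{mj},z_i^m)$. Let
${\cal A}_{mj}$ be the event that the decoder, applied to $\{y_i^{mj}\}$,
does not output $m$. Integrating out the instants $n,n-1,\ldots,1$ in turn,
we get
\begin{equation}\label{change}
\E\left[e^{-L_{mj}};{\cal A}_{mj}\right]\le P(e|m).
\end{equation}
The difference $L_{mj}-\Gamma_{mj}$ is a sum of martingale differences and
has variance at most $nv$. Put $t=M\sqrt{2nv}$. By Chebyshev's inequality,
with probability at least $1/2$ all these differences are at most $t$. On
that event some pair has $L_{mj},L_{jm}\le\Gamma+t$. For every pair at
least one of ${\cal A}_{mj},{\cal A}_{jm}$ occurs. So by \eqref{change}
$$
\frac12\le\sum_{m\ne j}\PP\{{\cal A}_{mj},\,L_{mj}\le\Gamma+t\}
\le M^2e^{\Gamma+t}\max_mP(e|m). \qquad\Box
$$

P r o o f \ o f \ T h e o r e m \,2. For $k,l\in\{0,1\}$ let $H_{kl}$ be
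the minimum of $D_0+D_1+kd_0+ld_1$ over matched pairs. It is finite and
attained. The {\it mirror} of a pair $(Q_0,Q_1)$ is obtained by applying
the involutions and exchanging the two distributions. This exchanges
$(D_0,d_0)$ with $(D_1,d_1)$. Therefore
$$
H_{00}=2G_2,\qquad H_{10}=H_{01}=3G_3,\qquad H_{11}=4G_\infty .
$$
By convexity, $H_{00}$ and $H_{11}$ are attained at pairs equal to their
mirrors. Such a pair for $H_{00}$ has $d_0\le D_0=D_1=G_2$. Hence
\begin{equation}\label{order}
2G_2/3\le G_3\le G_2 .
\end{equation}

{\bf 1. Achievability}. Apply the Gibbs variational formula first to the
conditional distribution of $y$ given $z$, and then to the distribution of
$z$. This gives
$$
\Lambda_x^k(\varphi)=\min_Q\left[D(Q\|W_x)+kD(Q^Z\|W_x^Z)
-\E_Q\varphi(Y)\right].
$$
Regard $\varphi$ as a Lagrange multiplier for the constraint
$Q_0^Y=Q_1^Y$. The pairs with $Q_x\ll W_x$ form a compact convex set, on
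which the objective is convex and continuous. By the minimax theorem,
\begin{equation}\label{dual}
H_{kl}=\sup_\varphi\left[\Lambda_0^k(\varphi)+\Lambda_1^l(-\varphi)\right].
\end{equation}
Let $0<E<\min\{G_3,G_\infty\}$. By \eqref{order} and \eqref{dual},
condition \eqref{four} holds with $E_0=E_1=E$. Then $\lambda=0$, and Lemmas
1 and 2 show that $E$ is achievable at zero rate.

Now assume \eqref{super} and $G_3>0$. For $0<\delta<1$ take
$$
E_1=(1-\delta)G_2,\qquad E_0=(1-\delta)(3G_3-2G_2).
$$
By \eqref{order}, $0\le E_0\le E_1$. Also
$2E_1+(k+l)E_0\le(1-\delta)H_{kl}$; for $k=l=1$ this is \eqref{super}. Let
$M=4$ and let $c$ be uniform on the words of weight two. Then $\gamma=2/3$
and $E=(1-\delta)G_3$. Thus $F_3\ge F_4\ge G_3$.

{\bf 2. One step of the coupling}. Given a matched pair, draw $(Y,Z_0,Z_1)$
so that $(Y,Z_x)$ has distribution $Q_x$ for $x=0,1$. Then draw
$\tilde Y_x$ from $W_x(\cdot|Z_x)$. In Lemma 3 set $z_i^m=Z_x$ if
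$x_i^m=x$, and
$$
y_i^{mj}=\begin{cases}Y,&x_i^m\ne x_i^j,\\
\tilde Y_x,&x_i^m=x_i^j=x.\end{cases}
$$
If $x_i^m=x$, this step adds $D_x$ to $\Gamma_{mj}$ when $x_i^j\ne x$, and
adds $d_x$ when $x_i^j=x$. Only finitely many distributions will be used,
so $v$ does not depend on $n$.

{\bf 3. The bound $G_\infty$}. At every instant use a pair that attains
$H_{11}$ and equals its mirror. Then $G_\infty=(D_0+d_0)/2$ and
$$
\Gamma_{mj}=\Gamma_{jm}=nd_0+(D_0-d_0)\,\#\{i:x_i^m\ne x_i^j\}.
$$
By the Plotkin bound, some two of the $M$ realized input words differ in at
most $nM/[2(M-1)]$ positions. Lemma 3 gives
\begin{equation}\label{up1}
\Pe(M,n)\ge\frac1{2M^2}\exp\left\{-\frac{nMG_\infty}{M-1}
-M\sqrt{2nv}\right\}.
\end{equation}

{\bf 4. The bound $G_3$}. Let $M=3$ and let $(Q_0,Q_1)$ attain $H_{10}$.
Comparing it with its mirror shows that $d_0\le d_1$, and so
\begin{equation}\label{small}
d_0\le\min\{D_0,D_1\}.
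\end{equation}
At each instant we declare one letter {\it favoured}. We use $(Q_0,Q_1)$ if
that letter is $0$, and the mirror pair if it is $1$. So the favoured
letter always has the costs $D_0,d_0$, and the other letter has $D_1,d_1$.
Let $n_m$ count the instants at which the letter of message $m$ is not
favoured, and put $k=\lceil n/3\rceil$.

The favoured letter is chosen as in Berlekamp's argument for noiseless
feedback \cite{Ber}. We favour the majority of $x_i^1,x_i^2,x_i^3$ until
two counters have reached $k$. During this period at most one counter grows
at each instant. If the period never ends, let $m,j$ be two messages with
final counters below $k$. Otherwise let it end at time $\tau$, when $n_j$
reaches $k$. The message $m$ whose counter is still below $k$ then has
$n_m\le\tau-2k$. From then on we favour $x_i^j$, so that finally $n_j=k$
and $n_m\le n-2k\le k$. All these choices are ${\cal F}_{i-1}$-measurable.

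In both cases $n_m,n_j\le k$, and at every instant at least one of $m,j$
sends the favoured letter. By \eqref{small},
$$
\Gamma_{mj}=(n-n_m-n_j)d_0+n_mD_1+n_jD_0
\le nd_0+k(D_0+D_1-2d_0)\le(n+2)G_3,
$$
and the same bound holds for $\Gamma_{jm}$. Lemma 3 gives
\begin{equation}\label{up2}
\Pe(3,n)\ge\frac1{18}\exp\left\{-(n+2)G_3-3\sqrt{2nv}\right\}.
\end{equation}
Since $\Pe(M,n)$ does not decrease with $M$, and $M$ in \eqref{up1} is
arbitrary, \eqref{up1} and \eqref{up2} match the bounds of step 1.
\qquad $\Box$

\sect{\S\,5. BSC and Gaussian channel. Proof of Theorems 1 and 3}

P r o o f \ o f \ T h e o r e m \,1. Adding a constant to $\varphi$ does
not change the sum in \eqref{dual}. So we may take
$e^{\varphi(1)}=e^{-\varphi(0)}=s\sqrt{q/p}$, $s>0$. Then
$$
\Lambda_0^1(\varphi)=\Lambda_1^1(-\varphi)=-\ln\left[\sqrt{pq}\,h^2(s)\right],
\qquad
\Lambda_1^0(-\varphi)=-\ln\left[\sqrt{pq}\,(s+1/s)\right],
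$$
and \eqref{dual} turns \eqref{G} into \eqref{Gbsc}.

It remains to check \eqref{super}. Let $(Q_0,Q_1)$ attain $H_{11}$ and let
$(Q'_0,Q'_1)$ attain $H_{00}$, each pair being equal to its mirror. All
four $y$-marginals are uniform, so $(Q_0,Q'_1)$ is matched. Therefore
$H_{10}\le(H_{11}+H_{00})/2$, which is \eqref{super}. \qquad $\Box$

\medskip

P r o o f \ o f \ C o r o l l a r y \,1. The function $h$ is continuous in
$(s,p_1)$, and it tends to infinity as $s\to0$ or $s\to\infty$, uniformly in
$p_1$. So $G_3$ and $G_\infty$ are continuous. For $p_1=0$ we have
$G_3=-\ln(p^{1/3}q^{2/3}+p^{2/3}q^{1/3})<2E(p)=G_\infty$. For $p_1=1/2$ we
have $G_\infty=E(p)<4E(p)/3=G_3$.

If $p_1<1/2$, then $h(1)=\sqrt r+\sqrt{1-r}<\sqrt2$, so $G_\infty>E(p)$.
Also $G_3\ge2G_2/3=4E(p)/3$. For the upper bound, take the $y$-marginal
that attains $G_3$ for $p_1=0$. It is proportional to $V_0^{2/3}V_1^{1/3}$
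and so differs from $V_0$. Generate $z$ from $y$ by BSC$(p_1)$. This leaves
$D_0,D_1$ unchanged and strictly decreases $d_0$ when $p_1>0$.
\qquad $\Box$

\medskip

Formula \eqref{vn} follows from \eqref{Gbsc}, the convexity of
$\ln h(e^t)$ in $t$, and the expansion
$$
\ln\frac{h(e^t)}{\sqrt2}=\frac{t^2}4-\frac{(1-2p_1)^2(\varepsilon+t)^2}8
+o(\varepsilon^2+t^2).
$$

P r o o f \ o f \ T h e o r e m \,3. First allow only the inputs $\sqrt A$
and $-\sqrt A$, called $0$ and $1$. Put $a=(1+\sigma^2)^{-1/2}$ and
$b=\sigma a$. Then
$$
y=x+a\zeta+b\zeta',\qquad z=x+\zeta/a,
$$
with independent ${\cal N}(0,1)$ variables $\zeta,\zeta'$. For
$k,l\in\{0,1\}$ let $s_k=a^2/(1+k)+b^2$ and $t=2\sqrt A/(s_k+s_l)$. For
$\varphi(y)=-ty$, direct integration gives
$$
\Lambda_0^k(\varphi)+\Lambda_1^l(-\varphi)
=2t\sqrt A-\frac{t^2(s_k+s_l)}2=\frac{2A}{s_k+s_l}=:H_{kl}.
$$
By dominated convergence, bounded truncations of $\varphi$ approach this
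value. The corresponding constants are
$$
G_2=\frac A2,\qquad G_3=\frac{4A(1+\sigma^2)}{9+12\sigma^2},\qquad
G_\infty=\frac{A(1+\sigma^2)}{2+4\sigma^2}.
$$
They satisfy \eqref{order}. They also satisfy \eqref{super}, because
$4/(s_0+s_1)\le1/s_0+1/s_1$. So step 1 of \S 4 applies.

For the converse, obtain $Q_0$ from $W_0$ by shifting the mean of
$(\zeta,\zeta')$ by $-t(a/(1+k),b)$. Obtain $Q_1$ from $W_1$ by the shift
$t(a/(1+l),b)$. The pair is matched, since $\sqrt A-ts_k=-\sqrt A+ts_l$,
and it has $D_0+D_1+kd_0+ld_1=H_{kl}$. For $k=l=1$ it equals its mirror,
and for $k=1$, $l=0$ it satisfies \eqref{small}. So steps 2--4 give
\eqref{up1} and \eqref{up2}, with $v$ proportional to $A$.

Now take any code with inputs in $[-\sqrt A,\sqrt A]$. Round its inputs to
the grid $\sqrt A(2j/J-1)$, $j=0,\ldots,J$. By Pinsker's inequality the
error probabilities change by $o(1)$ as $J\to\infty$ with $n$ fixed. A
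rounded input is $J^{-1/2}$ times a sum of $J$ numbers $\pm\sqrt{A/J}$.
Send these $J$ numbers instead, and let each terminal add its $J$
observations and divide by $\sqrt J$. This reproduces the rounded code
exactly, as a binary code of length $nJ$ and power $A/J$. Apply
\eqref{up1} and \eqref{up2} to it. Since $G_3$, $G_\infty$ and $v$ are
proportional to the power, letting $J\to\infty$ gives the same two bounds
for the original code. \qquad $\Box$

\sect{\S\,6. Arbitrary input alphabet. Proof of Theorem 4}

After deleting unused feedback letters we may assume that all
$W_x(y,z)>0$. In this section $o(1)$ denotes a quantity that tends to zero
as $\varepsilon\to0$ at a rate depending only on $V$. By \eqref{weak},
\begin{equation}\label{ratio}
e^{-\varepsilon}\le W_x(y|z)/V_x(y)\le e^{\varepsilon}.
\end{equation}

For a family $t=\{t_x\}$ of distributions of $z$ define
\begin{equation}\label{Ct}
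C_t(x,x')=\frac12\min\left[D(Q_{xx'}\|W_x)+D(Q_{x'x}\|W_{x'})\right].
\end{equation}
The minimum is over matched pairs with $Q_{xx'}^Z=t_x$ and
$Q_{x'x}^Z=t_{x'}$. It is convex and continuous in $t$, and
$C_t(x,x)=d_x:=D(t_x\|W_x^Z)$. Given $P$ and $\varphi$, put
$$
u_{xx'}(z)=-\ln\E_x\big[e^{\varphi_{xx'}(Y)}\big|Z=z\big],\qquad
\bar u_x=\sum_{x'}P(x')u_{xx'},\qquad
\kappa_x=-\ln\E_xe^{-\bar u_x(Z)} .
$$
Then $G(P,\varphi)=\sum_xP(x)\kappa_x$. The argument that proved
\eqref{dual}, with multipliers $\varphi_{xx'}$, gives
\begin{equation}\label{dual2}
\min_tC_t(P,P)=\sup_\varphi\min_t\sum_xP(x)\left[d_x+\E_{t_x}\bar u_x\right]
=\sup_\varphi G(P,\varphi).
\end{equation}

{\bf 1. A saddle point}. We have
$2B(x,x')=\min_R[D(R\|V_x)+D(R\|V_{x'})]$. Together with \eqref{ratio} this
implies
\begin{equation}\label{approx}
\left|C_t(x,x')-B(x,x')-(d_x+d_{x'})/2\right|\le\varepsilon .
\end{equation}
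Here the lower bound on $C_t$ uses convexity of the divergence, and the
upper bound uses product distributions in \eqref{Ct}.

Since $P^0$ is the unique maximizer, $B(x,P^0)=E(V)$ for $x\in{\cal S}$,
and $B$ is negative definite on the space ${\cal L}$ of vectors on
${\cal S}$ with zero sum. The form with matrix $d_x+d_{x'}$ vanishes on
${\cal L}$. So for small $\varepsilon$ and every $t$, the function
$C_t(P,P)$ is concave on distributions supported by ${\cal S}$. Let $(P,t)$
be a saddle point of this restricted problem, with value $G_*$. For
$x\notin{\cal S}$ set $t_x=W_x^Z$. By \eqref{approx},
$$
E(V)+\sum_xP^0(x)d_x-\varepsilon\le G_*\le B(P,P)+\varepsilon .
$$
Hence $P=P^0+o(1)$, $d_x=o(1)$ and $C_t=B+o(1)$.

Let $\tilde P$ maximize the form $C_t$ over all input distributions. Then
$\tilde P=P^0+o(1)$. Every $x$ in its support satisfies
$C_t(x,\tilde P)=C_t(\tilde P,\tilde P)=E(V)+o(1)$. By non-degeneracy, for
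small $\varepsilon$ this forces $x\in{\cal S}$. Together with
\eqref{dual2} we get
\begin{equation}\label{saddle}
\max_{P'}C_t(P',P')=G_*=\sup_\varphi G(P,\varphi)=G .
\end{equation}

{\bf 2. Achievability}. We use only the letters of ${\cal S}$. Take any
$\varphi$ with $E:=G(P,\varphi)\ge G-\varepsilon$. Adding an antisymmetric
family of constants to $\varphi$ does not change $E$. So we may assume that
the matrix $\tilde B(x,x')=-\ln\E_xe^{\varphi_{xx'}(Y)}$ is symmetric. Then
$\tilde B\le B$ by \eqref{CS}, and
$|u_{xx'}-\tilde B(x,x')|\le\varepsilon$ by \eqref{ratio}. Consequently
$\tilde B(P,P)\ge E-\varepsilon\ge B(P,P)-3\varepsilon$. It follows that on
${\cal S}$, uniformly in $z$,
\begin{equation}\label{uest}
u_{xx'}(z)=B(x,x')+o(1),\qquad \bar u_x(z)=E(V)+o(1).
\end{equation}
Now add $\kappa_x-\kappa_{x'}=o(1)$ to $\varphi_{xx'}$. This preserves
\eqref{uest} and makes every $\kappa_x$ equal to $E$.

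Put
$$
\psi(x,x')=\frac12\left[B(x,x')-B(x,P)-B(x',P)+B(P,P)\right].
$$
The map $\delta\mapsto\sum_a\delta(a)\psi(a,\cdot)$ sends ${\cal L}$ into
the space of functions on ${\cal S}$ with zero $P$-mean. These spaces have
equal dimension, and $\psi(\delta,\delta)=B(\delta,\delta)/2$ on
${\cal L}$. So the map is invertible, and the norm of its inverse has a
bound depending only on $V$. Hence there are $\delta_{x,z}\in{\cal L}$ with
$$
\sum_a\delta_{x,z}(a)\psi(a,x')=\psi(x,x')
-\frac12\left[u_{xx'}(z)-\bar u_x(z)\right],\qquad x'\in{\cal S}.
$$
By \eqref{uest}, $\delta_{x,z}=o(1)$. So for small $\varepsilon$ every
$P+\delta_{x,z}$ is a probability distribution.

Take the type classes as cells. For a cell $T$ of type $\tau$ put
$\nu(\cdot|x,T)=P+\sum_z\tau(z)\delta_{x,z}$. Then
$2\Delta(x,T;x')=\E_\tau(u_{xx'}-\bar u_x)$. Moreover
$\PP_x(T)\exp\{-\ell\,\E_\tau\bar u_x\}\le e^{-\ell\kappa_x}=e^{-\ell E}$.
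With $\Phi=\sum_i\varphi_{xx'}(y_i)$ we therefore have
$$
\int e^\Phi d\mu_{x,T}=\PP_x(T)\exp\{-\ell\,\E_\tau u_{xx'}\}
\le\exp\{-\ell[E+2\Delta(x,T;x')]\}.
$$
Now \eqref{CS} gives \eqref{drift} with $\lambda=0$, and by Lemma 1 the
exponent $E$ is achievable at zero rate. The required smallness of
$\varepsilon$ did not depend on $\varphi$, so $E$ may be taken arbitrarily
close to $G$.

{\bf 3. Converse}. Let $Q_{xx'}$ be the minimizers in \eqref{Ct} for the
family $t$ of step 1. Each of them minimizes $D(\cdot\|W_x)$ for its own
two marginals. So it is positive on the product of their supports, and by
the Lagrange conditions it has the form $W_x(y,z)\alpha(y)\beta(z)$ there.
By \eqref{weak}, all its conditional distributions $Q_{xx'}(\cdot|z)$ are
within a factor $e^{\pm\varepsilon}$ of one distribution, proportional to
$V_x\alpha$. If $e^{2\varepsilon}\le2$, this gives
\begin{equation}\label{half}
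Q_{xx'}(y|z)\ge Q_{xx'}^Y(y)/2 .
\end{equation}

At each instant draw independent letters $Z_x$ with distributions $t_x$.
Draw $Y_{xx}$ from $W_x(\cdot|Z_x)$. For $x\ne x'$ draw $Y_{xx'}=Y_{x'x}$
from
$$
Q_{xx'}(\cdot|Z_x)+Q_{x'x}(\cdot|Z_{x'})-Q_{xx'}^Y(\cdot),
$$
which is a distribution by \eqref{half}. Averaging over $Z_{x'}$ shows that
$(Y_{xx'},Z_x)$ has distribution $Q_{xx'}$. In Lemma 3, if $x_i^m=x$ and
$x_i^j=x'$, set $z_i^m=Z_x$ and $y_i^{mj}=Y_{xx'}$. Then
\begin{equation}\label{cost}
\Gamma_{mj}=n\sum_{x,x'}J_{mj}(x,x')D(Q_{xx'}\|W_x),
\end{equation}
where $J_{mj}$ is the joint type of the realized input words of $m$ and
$j$.

We use a known fact, which goes back to \cite{SGB} and Koml\'os \cite{Kom}
(see also \cite{BD}). {\it Among sufficiently many words of a common
length, some two have a joint type arbitrarily close to a mixture of
distributions $P'\times P'$. The number of words needed does not depend on
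the length.} To see this, fix $\eta>0$ and $k$. By Ramsey's theorem there
are $2k$ words whose joint types $J_{mj}$, $m<j$, are all entrywise within
$\eta$ of one matrix $J$. Let $P'_i$ and $P''_i$ be the empirical
distributions of the $i$th letter in the first $k$ and in the last $k$
words. The average over $i$ of $P'_i(x)P''_i(x')$ is within $\eta$ of
$J(x,x')$. The averages of $P'_i(x)^2$ and $P''_i(x)^2$ are within
$\eta+1/k$ of $J(x,x)$. So the average of $[P'_i(x)-P''_i(x)]^2$ is at most
$4\eta+2/k$. Hence $J$ is within $\eta+\sqrt{4\eta+2/k}$ of the average of
$P'_i\times P'_i$, as claimed.

With $P'\times P'$ in place of $J_{mj}$, the sum in \eqref{cost} equals
$C_t(P',P')$, which is at most $G$ by \eqref{saddle}. So for every
$\delta>0$ and all large $M$, some pair always has
$\Gamma_{mj},\Gamma_{jm}\le n(G+\delta)$. Lemma 3 completes the proof.
\qquad $\Box$

\medskip

P r o o f \ o f \ C o r o l l a r y \,2. The transmitter may replace each
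feedback letter, with probability close to one, by a uniformly distributed
letter. Then \eqref{weak} holds, and the distributions $W_x^Z$,
$x\in{\cal S}$, are still not all equal. The randomization can afterwards
be removed by fixing its best value for each message. So we may assume
\eqref{weak}, and it suffices to show that $\min_tC_t(P^0,P^0)>E(V)$.

Always $C_t(x,x')\ge B(x,x')$. Equality for $x=x'$ forces $t_x=W_x^Z$.
Equality for $x\ne x'$ forces both minimizers in \eqref{Ct} to have the
conditional distribution $K(z|y)$, and then $t_x=t_{x'}$. So equality cannot
hold on all of ${\cal S}\times{\cal S}$. \qquad $\Box$

\end{document}
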